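\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\hausdim}{\dim_{\mathbb{H}}}
\newcommand{\fordim}{\dim_{\mathbb{F}}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarksonresults}{Remarks on the Results}

\begin{document}

\title{A Short Construction of Large Salem Sets Avoiding Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of Denson's three theorems on generic Salem sets avoiding rough, smooth, and translational patterns. The proof also improves the dimension. If $n \geq 2$ and $Z \subset (\TT^d)^n$ is a countable union of compact sets of lower Minkowski dimension at most $\alpha < dn$, then a generic Salem set of dimension $\min((dn-\alpha)/(n-1),d)$ avoids $Z$, as Denson conjectured. Random sampling reduces the problem to patterns with two points, and these are handled by a single martingale.
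\end{abstract}
\maketitle

\section{Introduction}

Fourier decay of a measure can force its support to contain configurations such as arithmetic progressions, when it is combined with suitable bounds on the mass of balls \cite{LabaPramanik}. This paper concerns how much decay is compatible with the absence of a configuration. A \emph{pattern} is a set $Z \subset (\TT^d)^n = \TT^{dn}$, and $E \subset \TT^d$ \emph{avoids} $Z$ if no $n$-tuple of distinct points of $E$ belongs to $Z$. The \emph{Fourier dimension} $\fordim(E)$ of a compact set $E$ is the supremum of those $s \in [0,d]$ for which $E$ supports a probability measure with $|\widehat{\mu}(\xi)| \lesssim |\xi|^{-s/2}$ on $\ZZ^d \setminus \{0\}$. One always has $\fordim(E) \leq \hausdim(E)$ (see \cite[Chapter 3]{Mattila}), and $E$ is a \emph{Salem set} when equality holds.

Extending work of Fraser and Pramanik \cite{FraserPramanik} on smooth patterns, Denson, Pramanik and Zahl \cite{DPZ} showed that a pattern of lower Minkowski dimension $\alpha$ is avoided by a set of Hausdorff dimension
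\begin{equation} \label{target}
    \min \left( \frac{dn-\alpha}{n-1}, d \right).
\end{equation}
For linear equations on $\TT$, K\"orner \cite{Korner} had reached this value with Fourier dimension, and for translation invariant linear equations one can do better \cite{Shmerkin,LiangPramanik}. Denson \cite{Denson} conjectured that Salem sets attain \eqref{target} for every pattern. He proved three theorems in this direction, each by its own construction. The denominator in \eqref{target} is replaced by $n-1/2$ for general patterns, and by $n-3/4$ for nondegenerate smooth graphs with $n \geq 3$, while \eqref{target} itself is attained under a translation symmetry. We know of no later simplification or improvement of these results.

All three are statements about generic sets. For $0 < \beta \leq d$, let $\XX_\beta$ be the space of pairs $(E,\mu)$ in which $E \subset \TT^d$ is compact, $\mu$ is a probability measure supported in $E$, and $|\widehat{\mu}(\xi)| \lesssim_s |\xi|^{-s/2}$ for every $s < \beta$. This space has a complete metric, recalled in Section \ref{sec:space}. A property is \emph{generic} if it holds on a comeager subset of $\XX_\beta$. By the Baire category theorem, each statement below therefore includes the existence of the sets described.

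The first result is \cite[Theorem 1.1]{Denson}.

\begin{theorem} \label{thm:half}
    Let $n \geq 1$ and $0 \leq \alpha < dn$, and let $Z \subset \TT^{dn}$ be a countable union of compact sets of lower Minkowski dimension at most $\alpha$. If
    \[ 0 < \beta \leq \min \left( \frac{dn-\alpha}{n-1/2}, d \right), \]
    then for generic $(E,\mu) \in \XX_\beta$, the set $E$ is Salem, has dimension $\beta$, and avoids $Z$.
\end{theorem}

The same proof, with one more page of work, gives the conjectured dimension.

\begin{theorem} \label{thm:main}
    If $n \geq 2$, then the conclusion of Theorem \ref{thm:half} holds whenever
    \[ 0 < \beta \leq \min \left( \frac{dn-\alpha}{n-1}, d \right). \]
\end{theorem}

Patterns given by equations then need no separate construction. The following special case of Theorem \ref{thm:main} contains both \cite[Theorem 1.2]{Denson} and \cite[Theorem 1.3]{Denson}, as we check in Section \ref{sec:equations}. In the former, it raises the dimension from $d/(n-3/4)$ to $d/(n-1)$ and removes the hypotheses on the derivatives of $f$.

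\begin{theorem} \label{thm:equations}
    Let $n \geq 2$, let $V \subset \TT^{d(n-1)}$ be open, and let $f: V \to \TT^d$ be locally Lipschitz. Let $F \subset \TT^d$ be compact, with lower Minkowski dimension at most $\theta \in [0,d)$. If $0 < \beta \leq (d-\theta)/(n-1)$, then for generic $(E,\mu) \in \XX_\beta$, the set $E$ is Salem, has dimension $\beta$, and
    \[ x_n - f(x_1,\dots,x_{n-1}) \notin F \]
    for all distinct $x_1,\dots,x_n \in E$ with $(x_1,\dots,x_{n-1}) \in V$.
\end{theorem}

\begin{remarksonresults} \
\begin{enumerate}[leftmargin=*,label=\arabic*.]
    \item The method of \cite{Denson} is to sample about $M$ points and delete those which complete a pattern. Once more than $M^{1/2}$ points are deleted, the bias this creates in the Fourier coefficients must be controlled. For smooth patterns it is estimated by a Whitney decomposition, two rounds of inclusion--exclusion, the coarea formula, and nonstationary phase. For translational patterns it is removed by a periodicity argument. Each case also needs a two-stage concentration bound.

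    We use none of these steps. We sample only $n-2$ of the variables, which leaves a sparse graph in the other two. In this graph we compensate for deletion by dividing the weight of each surviving point by its probability of survival. This deletion creates no bias, and Azuma's inequality bounds the fluctuations. For Theorem \ref{thm:half} we sample $n-1$ variables, and even the graph is unnecessary.

    \item The Baire category framework is K\"orner's \cite{Korner}, in the form given to it in \cite{Denson}. Lemmas \ref{lem:density} and \ref{lem:salem} are versions of \cite[Lemmas 4.1 and 4.5]{Denson}, which we prove along the same lines but more briefly. The localization to disjoint cubes is also taken from \cite{Denson}, and choosing one random point from each cell of a partition appears in \cite{DPZ}. Updating weights so that they form a martingale is a technique from graph colouring, going back to Johansson \cite{Johansson}. The version closest to ours is Martinsson's \cite{Martinsson}, where ordering the vertices by decreasing degree also appears. For martingales of measures as a source of Fourier decay, see \cite{LabaPramanik,ShmerkinSuomala}. What we add is the reduction to two variables, and a choice of unequal cells for which the reweighting gives square root cancellation on an arbitrary sparse graph.
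\end{enumerate}
\end{remarksonresults}

\section{Notation} \label{sec:notation}

\begin{itemize}[leftmargin=*]
    \item We give $\TT^d = \RR^d/\ZZ^d$ its usual metric, and $(\TT^d)^n$ the maximum of the $n$ coordinate distances. We write $N(A,r)$ for the open $r$-neighborhood of $A$, $|A|$ for its Lebesgue measure, and $d_{\mathbb{H}}$ for the Hausdorff distance. A compact set $Z \subset \TT^{dn}$ has lower Minkowski dimension at most $\alpha$ precisely when
    \begin{equation} \label{minkowski}
        \liminf_{r \to 0} r^{-t} |N(Z,r)| = 0 \quad \text{for every } t < dn - \alpha.
    \end{equation}

    \item An integrable function $g$ is identified with the measure $g\,dx$, so that $1$ denotes Lebesgue measure and $\one_U$ its restriction to $U$. A positive measure is \emph{carried} by $S$ if it vanishes on the complement of $S$. For a finite signed measure $\nu$ on $\TT^d$, for $s \geq 0$, and for $0 < r \leq 1/2$, put
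    \[ \|\nu\|_s = \sup_{\xi \in \ZZ^d} (1+|\xi|)^{s/2} |\widehat{\nu}(\xi)|, \qquad \Delta_r(\nu) = \max_{\xi \in \ZZ^d,\ |\xi| \leq r^{-2}} |\widehat{\nu}(\xi)|. \]
    Both include the frequency $\xi = 0$. The quantity $\Delta_r(\nu)$ is at most the total variation $\|\nu\|_{\TV}$.

    \item \emph{Azuma's inequality} \cite{Azuma} states that real martingale differences $D_k$ with $|D_k| \leq c_k$ satisfy $\PP(|\sum D_k| \geq t) \leq 2\exp(-t^2/(2\sum c_k^2))$. Suppose $\nu_0,\dots,\nu_K$ are random signed measures such that each $\widehat{\nu}_k(\xi)$ is a martingale in $k$, and $\|\nu_k - \nu_{k-1}\|_{\TV} \leq c_k$. Apply the inequality to real and imaginary parts, and take a union bound over $O_d(r^{-2d})$ frequencies. With probability at least $3/4$,
    \begin{equation} \label{azuma}
        \Delta_r(\nu_K - \nu_0) \lesssim_d \Big( \log(1/r) \sum_{k=1}^K c_k^2 \Big)^{1/2}.
    \end{equation}
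    In particular, let $Y_1,\dots,Y_M$ be independent and uniform on $\TT^d$, with \emph{empirical measure} $\sigma = M^{-1} \sum \delta_{Y_k}$. For a fixed Borel set $A$, take the increments $M^{-1}\one_A(\delta_{Y_k} - 1)$. With probability at least $3/4$,
    \begin{equation} \label{sample}
        \Delta_r(\one_A \sigma - \one_A) \lesssim_d \big( \log(1/r)/M \big)^{1/2}.
    \end{equation}
\end{itemize}

\section{Applications of the Theorems}

\subsection{Linear Equations}

The next result is the extension of K\"orner's theorem given in \cite[Section 3.1]{Denson}.

\begin{theorem}
    Let $n \geq 2$, and let $F \subset \TT^d$ be a countable union of compact sets of lower Minkowski dimension at most $\theta < d$. If $0 < \beta \leq (d-\theta)/(n-1)$, then for generic $(E,\mu) \in \XX_\beta$, the set $E$ is Salem of dimension $\beta$, and $a_1x_1 + \dots + a_nx_n \notin F$ for all $a \in \ZZ^n \setminus \{0\}$ and all distinct $x_1,\dots,x_n \in E$.
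\end{theorem}
\begin{proof}
    The map $x \mapsto \sum a_i x_i$ from $\TT^{dn}$ to $\TT^d$ is Lipschitz and measure preserving. By \eqref{minkowski}, the preimage of each compact piece of $F$ has lower Minkowski dimension at most $d(n-1)+\theta$. Apply Theorem \ref{thm:main} to the union of these countably many preimages.
\end{proof}

\subsection{Isosceles Triangles}

The following was proved in \cite[Section 3.2]{Denson} for smooth curves, with dimension $4/9$.

\begin{theorem}
    Let $\Gamma: (0,1) \to \RR^k$ be a $C^1$ curve with nonvanishing derivative. There is a Salem set $E \subset (0,1) \subset \TT$ of dimension $1/2$ such that no three points of $\Gamma(E)$ form an isosceles triangle.
\end{theorem}
\begin{proof}
    Choose an open interval $J$ with $\Gamma'(s) \cdot \Gamma'(t) > 0$ for all $s,t \in J$. Let $Z$ be the set of triples of distinct points of $J$ at which $|\Gamma(t_3) - \Gamma(t_2)|^2 - |\Gamma(t_1) - \Gamma(t_2)|^2$ vanishes. The derivative of this function in $t_3$ is $2\int_{t_2}^{t_3} \Gamma'(s) \cdot \Gamma'(t_3)\,ds \neq 0$. Hence $Z$ is a $C^1$ surface, and Theorem \ref{thm:main} applies with $d = 1$, $n = 3$, $\alpha = 2$. The resulting comeager set meets the nonempty open set $\{ (E,\mu) \in \XX_{1/2} : E \subset J \}$.
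\end{proof}

\section{A Metric Space of Sets and Measures} \label{sec:space}

Fix $0 < \beta \leq d$. We topologize $\XX_\beta$ by $d_{\mathbb{H}}$ in the first coordinate, and by the increasing family of norms $\|\cdot\|_s$, $0 \leq s < \beta$, in the second. This is the topology of \cite{Denson}. Countably many of the norms suffice, and the resulting metric is complete. Indeed, along a Cauchy sequence the sets converge to a compact set $E$, and all Fourier coefficients converge. The measures therefore converge weakly to a probability measure supported in $E$, and being Cauchy, they converge to it in each norm.

The next lemma reduces density in $\XX_\beta$ to a problem at one scale. It is proved by mollification in the appendix.

\begin{lemma} \label{lem:density}
    Let $\mathcal{A}$ be a family of subsets of $\TT^d$ which is closed under taking subsets. Suppose that for each $\lambda \in (0,\beta)$ there are arbitrarily small $r > 0$ for which one can find a Borel set $S$, and a finite positive measure $\nu$ carried by $S$, with
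    \[ N(S,r) \in \mathcal{A} \quad \text{and} \quad \Delta_r(\nu - 1) \leq r^{\lambda/2}. \]
    Then $\{ (E,\mu) \in \XX_\beta : E \in \mathcal{A} \}$ is dense in $\XX_\beta$.
\end{lemma}

\begin{lemma} \label{lem:salem}
    For generic $(E,\mu) \in \XX_\beta$, we have $\fordim(E) = \hausdim(E) = \beta$.
\end{lemma}
\begin{proof}
    Always $\beta \leq \fordim(E) \leq \hausdim(E)$. Let $\mathcal{A}_j$ be the family of sets covered by finitely many open balls whose radii satisfy $\sum r_i^{\beta + 1/j} < 1/j$. A set lying in $\mathcal{A}_j$ for every $j \geq 1$ has Hausdorff dimension at most $\beta$. The condition $E \in \mathcal{A}_j$ is open. It is dense by Lemma \ref{lem:density}: for small $r$, let $S$ consist of $M = \lceil r^{-\beta} \rceil$ points whose empirical measure $\nu$ satisfies \eqref{sample} with $A = \TT^d$.
\end{proof}

\section{Random Sampling for Rough Patterns} \label{sec:sampling}

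In view of Lemma \ref{lem:salem}, Theorems \ref{thm:half} and \ref{thm:main} are the cases $m = 1$ and $m = 2$ of the following statement. Here $m$ is the number of variables which will not be sampled.

\begin{lemma} \label{lem:avoid}
    Let $Z$ and $\alpha$ be as in Theorem \ref{thm:half}, and let $m \in \{1,2\}$ with $m \leq n$. If $0 < \beta \leq d$ and $\beta(n - m/2) \leq dn - \alpha$, then $E$ avoids $Z$ for generic $(E,\mu) \in \XX_\beta$.
\end{lemma}

We deduce it from a lemma on patterns with $m$ points.

\begin{lemma} \label{lem:small}
    Let $m \in \{1,2\}$, let $M \geq 2$ be an integer, and let $0 < r \leq 1/2$. Let $U \subset \TT^d$ and $G \subset (\TT^d)^m$ be Borel sets with $|G| \leq M^{-m/2}/12$. Then there are a Borel set $T \subset U$ avoiding $G$, and a finite positive measure $\tau$ carried by $T$, such that
    \[ \Delta_r(\tau - \one_U) \lesssim_d \big( \log(M) \log(1/r) / M \big)^{1/2}. \]
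\end{lemma}

For $m = 1$, take $T = U \setminus G$ and $\tau = \one_T$, so that $\Delta_r(\tau - \one_U) \leq |G|$. This is all that Theorem \ref{thm:half} requires. The case $m = 2$ is proved in Section \ref{sec:graph}.

\begin{proof}[Proof of Lemma \ref{lem:avoid}]
    The $n$-tuples of distinct points are covered by countably many products $Q_1 \times \dots \times Q_n$ of pairwise disjoint closed cubes. Since a countable intersection of comeager sets is comeager, we may assume that $Z$ is compact and lies in one such product. Let $\mathcal{A} = \{ E : E^n \cap Z = \emptyset \}$. By compactness, $E \in \mathcal{A}$ is an open condition on $\XX_\beta$. It remains to verify the hypothesis of Lemma \ref{lem:density}.

    Given $\lambda \in (0,\beta)$, fix $\gamma \in (\lambda,\beta)$. Put $M = \lceil r^{-\gamma} \rceil$ and $W = N(Z,r)$. Since $\gamma(n - m/2) < dn - \alpha$, by \eqref{minkowski} there are arbitrarily small $r$ with
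    \[ M^{n - m/2} |W| \leq 1/24. \]
    Take such an $r$, small enough that the sets $U_i = N(Q_i,r)$ are pairwise disjoint, and let $U = \bigcup_{i \leq m} U_i$.

    Let $Y_1,\dots,Y_M$ be independent and uniform on $\TT^d$, with empirical measure $\sigma$. Define the open set
    \[ G = \big\{ x \in (\TT^d)^m : (x, Y_{k_1},\dots,Y_{k_{n-m}}) \in W \text{ for some distinct } k_1,\dots,k_{n-m} \big\}, \]
    with $G = W$ if $n = m$. By Fubini's theorem, $\EE|G| \leq M^{n-m}|W| \leq M^{-m/2}/24$, so $|G| \leq M^{-m/2}/12$ with probability at least $1/2$. Fix an outcome for which both this bound and \eqref{sample}, with $A = U^c$, hold. Take $T$ and $\tau$ from Lemma \ref{lem:small}, and set
    \[ S = T \cup \big( \{ Y_1,\dots,Y_M \} \setminus U \big), \qquad \nu = \tau + \one_{U^c}\sigma. \]
    Then $\nu$ is carried by $S$, and
    \[ \Delta_r(\nu - 1) \leq \Delta_r(\tau - \one_U) + \Delta_r(\one_{U^c}\sigma - \one_{U^c}) \lesssim_d r^{\gamma/2} \log(1/r). \]
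    Hence $\Delta_r(\nu - 1) \leq r^{\lambda/2}$ if $r$ is small.

    Suppose that $N(S,r)^n$ meets $Z$. Then there is a point $(x_1,\dots,x_n) \in S^n \cap W$. Since $x_i \in U_i$, its coordinates are distinct, the first $m$ lie in $T$, and the others are among the $Y_k$. Thus $(x_1,\dots,x_m) \in G$, although $T$ avoids $G$. This contradiction shows that $N(S,r) \in \mathcal{A}$.
\end{proof}

\section{Concentration Bounds for Two Point Patterns} \label{sec:graph}

When $m = 2$ we regard $G$ as a graph on $\TT^d$. We divide the torus into $M$ cells, and replace the mass of each cell in turn by a random atom. The neighbors of that atom are deleted from the later cells, and the surviving points are reweighted. Points of high degree are placed in the early cells, which are larger, so that few atoms are chosen before them.

\begin{proof}[Proof of Lemma \ref{lem:small} for $m = 2$]
    Adding to $G$ its reflection, we may assume that $G$ is symmetric and $|G| \leq 1/(6M)$. Let $\deg(x) = |\{ y : (x,y) \in G \}|$, so that $\int \deg = |G|$.

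    \emph{The cells.} Partition $\TT^d$ into Borel sets $I_0,\dots,I_{M-1}$ of measure
    \[ |I_k| = \ell_k = \frac{\sqrt{k+1} - \sqrt{k}}{\sqrt{M}}, \]
    in order of decreasing degree: $\deg(x) \geq \deg(y)$ whenever $x$ lies in an earlier cell than $y$. This is possible because Lebesgue measure has no atoms, so that level sets of $\deg$ can be split as needed. The numbers $\ell_k$ decrease, and
    \[ \frac{1}{3\sqrt{kM}} \leq \ell_k \leq \frac{1}{2\sqrt{kM}} \quad \text{for } k \geq 1. \]
    The cells before $I_k$ have total measure $\sqrt{k/M}$, so $\deg(x)\sqrt{k/M} \leq |G|$ for $x \in I_k$. Therefore
    \begin{equation} \label{degree}
        \deg(x) \leq \frac{1}{6\sqrt{kM}} \leq \frac{\ell_k}{2} \quad \text{for } x \in I_k,\ k \geq 1.
    \end{equation}

    \emph{The weights.} For $1 \leq k \leq M-1$, choose $X_k$ uniformly from $I_k$, independently, and put $p_k(y) = \PP((X_k,y) \in G)$. If $y \in I_i$ with $i \geq 1$, then \eqref{degree} gives
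    \begin{equation} \label{survival}
        \sum_{j=1}^{i-1} p_j(y) = \sum_{j=1}^{i-1} \frac{|\{ x \in I_j : (x,y) \in G \}|}{\ell_j} \leq \frac{\deg(y)}{\ell_i} \leq \frac{1}{2}.
    \end{equation}
    For $0 \leq k \leq M-1$, let $J_k = \bigcup_{i > k} I_i$. By \eqref{survival}, $\prod_{j=1}^k (1 - p_j) \geq 1/2$ on $J_k$. So we may define
    \[ w_k(y) = \one_U(y) \prod_{j=1}^k \frac{1 - \one_G(X_j,y)}{1 - p_j(y)} \in [0,2] \quad \text{for } y \in J_k, \]
    and the positive measures
    \[ \tau_k = \sum_{j=1}^k \ell_j\, w_{j-1}(X_j)\, \delta_{X_j} + w_k \one_{J_k}. \]
    Since $J_{M-1}$ is empty, $\tau = \tau_{M-1}$ is carried by the finite set
    \[ T = \{ X_k : w_{k-1}(X_k) > 0 \} \subset U. \]
    If $X_k \in T$, then $(X_j,X_k) \notin G$ for all $j < k$. As $G$ is symmetric, $T$ avoids $G$.

    \emph{The martingale.} For $k \geq 1$, the difference $\tau_k - \tau_{k-1}$ is the sum of the two measures
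    \[ \ell_k\, w_{k-1}(X_k)\, \delta_{X_k} - w_{k-1}\one_{I_k} \qquad \text{and} \qquad \frac{w_{k-1}}{1 - p_k} \big( p_k - \one_G(X_k,\cdot) \big) \one_{J_k}. \]
    Conditionally on $X_1,\dots,X_{k-1}$, both have mean zero: the first because $X_k$ is uniform on a set of measure $\ell_k$, and the second by the definition of $p_k$. The first has total variation at most $4\ell_k$. Since $w_{k-1}/(1-p_k) \leq 2$ on $J_k$, the second has total variation at most
    \[ 2\big( \EE \deg(X_k) + \deg(X_k) \big) \leq 2\ell_k, \]
    by \eqref{degree}. Thus \eqref{azuma} applies with $c_k = 6\ell_k$, and
    \[ \sum_{k=1}^{M-1} c_k^2 \leq \frac{9}{M} \sum_{k=1}^{M-1} \frac{1}{k} \lesssim \frac{\log M}{M}. \]
    For some outcome, therefore, $\Delta_r(\tau - \tau_0) \lesssim_d (\log(M)\log(1/r)/M)^{1/2}$. Finally $\tau_0 = \one_{U \setminus I_0}$, so $\Delta_r(\tau_0 - \one_U) \leq |I_0| = M^{-1/2}$.
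\end{proof}

\section{Dimension Bounds for Patterns Given by Equations} \label{sec:equations}

\begin{proof}[Proof of Theorem \ref{thm:equations}]
    Write $V$ as a countable union of closed cubes $Q$ on which $f$ is Lipschitz. The pattern to be avoided is the union of the images of the sets $Q \times F$ under the Lipschitz map $(x,z) \mapsto (x, f(x) + z)$. Each image is compact and has lower Minkowski dimension at most $d(n-1) + \theta$. Apply Theorem \ref{thm:main} with this value of $\alpha$.
\end{proof}

Taking $F = \{0\}$ and $\theta = 0$ gives \cite[Theorem 1.2]{Denson}. The pattern in \cite[Theorem 1.3]{Denson} is
\[ x_n - ax_{n-1} - g(x_1,\dots,x_{n-2}) \in F, \]
read in $\TT^d$, where $a$ is rational, $g$ is locally Lipschitz, and $\theta = \alpha - d(n-1)$. This is the case $f = ax_{n-1} + g$, and $(d-\theta)/(n-1) = (dn-\alpha)/(n-1)$. If $a$ is not an integer, then $x \mapsto ax$ is multivalued on $\TT^d$. Finitely many smooth local branches account for all its values, and we apply Theorem \ref{thm:equations} to each.

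\section{Appendix: From One Scale to Density}

Fix a nonnegative $\phi \in C_c^\infty(\RR^d)$ of integral one, supported in the open unit ball. Let $\phi_r$ be the periodization of $r^{-d}\phi(x/r)$, so that $\widehat{\phi_r}(\xi) = \widehat{\phi}(r\xi)$.

\begin{proof}[Proof of Lemma \ref{lem:density}]
    Fix $(E_0,\mu_0) \in \XX_\beta$, $0 \leq s < \beta$, and $\varepsilon > 0$. We must find $(E,\mu) \in \XX_\beta$ with $E \in \mathcal{A}$, $d_{\mathbb{H}}(E,E_0) < \varepsilon$, and $\|\mu - \mu_0\|_s < \varepsilon$. Choose $\lambda \in (s,\beta)$. Since $\widehat{\phi}(t\xi) \to 1$ boundedly as $t \to 0$,
    \[ \| \mu_0 * \phi_t - \mu_0 \|_s \leq \|\mu_0\|_\lambda \sup_\xi\, (1+|\xi|)^{(s-\lambda)/2} |\widehat{\phi}(t\xi) - 1| \longrightarrow 0. \]
    Fix $0 < t < \varepsilon$ such that the smooth probability density $g = \mu_0 * \phi_t$ satisfies $\|g - \mu_0\|_s < \varepsilon$.

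    Take $r$, $S$, $\nu$ from the hypothesis, with $r \to 0$, and let $h = \nu * \phi_r$. This function is smooth, nonnegative, and supported in $N(S,r)$. The Fourier coefficients of $h - 1$ are those of $\nu - 1$ multiplied by $\widehat{\phi}(r\xi)$. By the rapid decay of $\widehat{\phi}$, the quantity $(1+|\xi|)^{s/2}|\widehat{\phi}(r\xi)|$ is $O(r^{-s/2})$ for all $\xi$. It is $O(r)$ for $|\xi| > r^{-2}$, where $r|\xi| \geq |\xi|^{1/2}$. Since $\nu$ has mass at most $2$, we obtain
    \[ \|h - 1\|_s \lesssim r^{(\lambda - s)/2} + r \longrightarrow 0. \]
    The inequality $1 + |\xi| \leq (1 + |\xi - \eta|)(1 + |\eta|)$ and the smoothness of $g$ now give
    \[ \|hg - g\|_s \leq \|h - 1\|_s \sum_{\eta \in \ZZ^d} (1+|\eta|)^{s/2} |\widehat{g}(\eta)| \longrightarrow 0. \]
    In particular $\int hg \to 1$. So for small $r$, the smooth probability measure $\mu = hg / \int hg$ satisfies $\|\mu - \mu_0\|_s < \varepsilon$.

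    Let $E = \supp(h) \cap \overline{N(E_0,t)}$. Then $\supp(\mu) \subset E \subset N(S,r)$, so $(E,\mu) \in \XX_\beta$ and $E \in \mathcal{A}$. Finally,
    \[ \sup_x |(h * \phi_t)(x) - 1| \leq \|h - 1\|_s \sum_{\xi \in \ZZ^d} |\widehat{\phi}(t\xi)| \longrightarrow 0. \]
    For small $r$ the function $h * \phi_t$ is thus positive everywhere, so $\supp(h)$ meets every open ball of radius $t$. Hence $d_{\mathbb{H}}(E,E_0) \leq t < \varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Azuma} K. Azuma, \emph{Weighted sums of certain dependent random variables}, T\^ohoku Math. J. (2) \textbf{19} (1967), 357--367.

\bibitem{Denson} J. Denson, \emph{Large Salem sets avoiding nonlinear configurations}, arXiv:2110.09592 (2021).

\bibitem{DPZ} J. Denson, M. Pramanik, and J. Zahl, \emph{Large sets avoiding rough patterns}, arXiv:1904.02337 (2019).

\bibitem{FraserPramanik} R. Fraser and M. Pramanik, \emph{Large sets avoiding patterns}, Anal. PDE \textbf{11} (2018), 1083--1111.

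\bibitem{Johansson} A. Johansson, \emph{Asymptotic choice number for triangle free graphs}, DIMACS technical report, 1996.

\bibitem{Korner} T. W. K\"orner, \emph{Fourier transforms of measures and algebraic relations on their supports}, Ann. Inst. Fourier \textbf{59} (2009), 1291--1319.

\bibitem{LabaPramanik} I. {\L}aba and M. Pramanik, \emph{Arithmetic progressions in sets of fractional dimension}, Geom. Funct. Anal. \textbf{19} (2009), 429--456.

\bibitem{LiangPramanik} Y. Liang and M. Pramanik, \emph{Fourier dimension and avoidance of linear patterns}, arXiv:2006.10941 (2020).

\bibitem{Martinsson} A. Martinsson, \emph{Triangle-free $d$-degenerate graphs have small fractional chromatic number}, arXiv:2501.18238 (2025).

\bibitem{Mattila} P. Mattila, \emph{Fourier analysis and Hausdorff dimension}, Cambridge University Press, 2015.

\bibitem{Shmerkin} P. Shmerkin, \emph{Salem sets with no arithmetic progressions}, arXiv:1510.07596 (2015).

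\bibitem{ShmerkinSuomala} P. Shmerkin and V. Suomala, \emph{Spatially independent martingales, intersections, and applications}, Mem. Amer. Math. Soc. \textbf{251} (2018).

\end{thebibliography}

\end{document}
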